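# The Constant in the Square-Root Law of Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** How densely can reliable links be packed when their positions, directions, and lengths are all free? In the protocol model of Gupta and Kumar with guard parameter $\Delta$, the answer is the constant $c(\Delta)$ in the transport capacity $c(\Delta)W\sqrt{An}$. The best published bounds on it differ by a factor of $\sqrt8$. We prove that
$$c(\Delta)=\big[\Delta(2+\Delta)(4+6\Delta+3\Delta^2)\big]^{-1/4}$$
for all sufficiently large $\Delta$, which is the high-reliability regime. The only optimal periodic network consists of rows of equal, parallel links whose direction reverses from row to row. The same formula is asymptotically exact as $\Delta\to0$ and is within $7.5\%$ of $c(\Delta)$ for every $\Delta$. As an application, we obtain the spatial outage capacity over all stationary point processes and MAC schemes in the limit of steep path loss.

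**Index Terms.** Interference, packing, protocol model, spatial outage capacity, transport capacity, wireless networks.

## I. Introduction

### A. Motivation

Kalamkar and Haenggi [1] asked for the largest density of simultaneously active links that each meet an outage constraint. They named this quantity the *spatial outage capacity* (SOC) and analyzed it for Poisson networks with ALOHA, where the designer controls only a density and a transmit probability.

A fundamental limit must range over all arrangements of the links, and it should let the designer mix long and short hops. If each link is credited with the distance it covers, the question becomes that of the *transport capacity* of Gupta and Kumar [2]. Its order $W\sqrt{An}$ is classical, but the constant in front has remained unknown. The difficulty of this constant is one of the stated motivations for outage-based metrics [5], [6]. We determine it here in the high-reliability regime of the protocol model.

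### B. Definition and Connection to the SOC

A link is a transmitter $x_i\in\mathbb R^2$ together with a receiver $y_i$ at distance $r_i>0$. Fix $\Delta>0$ and let $D\triangleq1+\Delta$.

**Definition 1 (Admissible links).** A family of links is *admissible* if
$$|x_k-y_i|\ge Dr_i\qquad\text{for all }k\ne i. \tag{1}$$

**Definition 2 (Transport capacity).** For $n$ nodes in a disk of area $A$ and channel rate $W$, the transport capacity is $T_n\triangleq W\sup\sum_i r_i$. The supremum is over admissible families of at most $n/2$ links in the disk. We write
$$c(\Delta)\triangleq\lim_{n\to\infty}\frac{T_n}{W\sqrt{An}}.$$

Lemma 2 shows that the limit exists. The quantity $T_n$ is the best-case capacity of [2], optimized over placement, traffic, routing, and scheduling. Indeed, in each slot and subchannel the successful transmissions form an admissible family, and a bit travels no farther than the sum of its hops. Conversely, each link can be made a source–destination pair.

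To relate (1) to outage, consider Rayleigh fading, path loss exponent $\alpha$, and signal-to-interference ratio (SIR) threshold $\theta$. A single interferer at distance $d$ from $y_i$ causes an outage probability of at most $\epsilon$ exactly when $d/r_i\ge(\theta(1-\epsilon)/\epsilon)^{1/\alpha}$. Thus (1) is the outage constraint of [1] imposed on each interferer separately, and high reliability corresponds to large $D$.

### C. Contributions

Let
$$c_0(\Delta)\triangleq\big[(D^2-1)(3D^2+1)\big]^{-1/4}.$$
We prove the following.

- For every $\Delta>0$, $\;c_0\le c\le\big(1+\frac1{3D^2}\big)^{1/4}c_0<1.075\,c_0$ (Theorems 1 and 2).
- There is a $\Delta_0$ such that $c(\Delta)=c_0(\Delta)$ for all $\Delta\ge\Delta_0$. The optimal periodic network is then unique up to similarity (Theorem 3).
- As $\Delta\to0$, $\;c(\Delta)\sim c_0(\Delta)\sim(8\Delta)^{-1/4}$ (Theorem 4).
- The SOC over all stationary point processes and MAC schemes has an explicit limit for steep path loss and high reliability (Theorem 5).

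We conjecture that $c=c_0$ for every $\Delta$, but we do not prove this. Our proof of Theorem 3 does not give a numerical value of $\Delta_0$.

### D. Related Work

The square-root law is due to Gupta and Kumar [2]. Agarwal and Kumar [3] sharpened its constants using larger exclusion regions (see also [4]), and Lemma 1 below is in substance theirs. For random node locations, Ganti and Haenggi [7] studied the transport capacity as a subadditive Euclidean functional. Malik and Jacquet [8] compared grid patterns of transmitters with random access.

Theorem 2 adapts Fejes Tóth's argument for the sum of the radii in a circle packing [9]. That argument is not sharp here, because three adjacent links cannot all take their pairwise best orientations. Theorem 3 accounts for this conflict exactly. It uses the cotangent formula [10] and correction terms that cancel when summed over a tessellation, a device familiar from [11], [12]. Theorem 4 uses the Steiner formula for closed sets [13], [14].

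### E. Comparison with Earlier Bounds

With $w\triangleq\sqrt{D^2-1}$, the bounds of [3] are
$$\sqrt{1/\pi}\le c(\Delta)\sqrt{Dw}\le\sqrt{8/\pi}.$$
The upper bound includes a boundary factor, and removing it gives $\sqrt{2/\pi}$ for large $n$. Theorems 1 and 2 give
$$(3+D^{-2})^{-1/4}\le c(\Delta)\sqrt{Dw}\le3^{-1/4}.$$

**Example 1 (Guard parameter $\Delta=1$).** The bounds of [3] give $0.303\le c(1)\le0.858$. Ours give $0.400\le c(1)\le0.409$.

### F. Organization of the Paper

Sec. II contains the results on the transport capacity, Sec. III treats the SOC, and Sec. IV concludes. The appendices contain the proofs of Lemmas 2–4.

## II. Networks with Arbitrary Link Distances

### A. Network Model

Table I lists the notation.

**Table I. Summary of notation**

| Notation | Meaning |
|---|---|
| $f_i=y_i-x_i$, $\;e_i=f_i/r_i$ | Link vector and direction |
| $p_i=(x_i+y_i)/2$ | Link midpoint |
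| $w=\sqrt{D^2-1}$ | Spacing within a row |
| $h=\frac12\sqrt{3D^2+1}$ | Spacing between rows |
| $a=a(D)=wh$ | Area per link of the row network |
| $N$, $A_{\rm p}$ | Number of links and area of one period |

**Lemma 1 (Exclusion ellipse).** In an admissible family, the Voronoi cell of $x_i$ with respect to the transmitters contains the ellipse $\{q:|q-x_i|+|q-y_i|\le Dr_i\}$. Its semi-axes are $Dr_i/2$ and $wr_i/2$.

*Proof.* For $q$ in the ellipse and $k\ne i$, we have $|q-x_k|\ge Dr_i-|q-y_i|\ge|q-x_i|$. ∎

### B. Exact Formulation

Define
$$a_*\triangleq\inf\frac{NA_{\rm p}}{(\sum_i r_i)^2},$$
where the infimum is over doubly periodic admissible families and the sum is over one period.

**Lemma 2 (Reduction to periodic networks).** The limit $c(\Delta)$ exists and equals $(2a_*)^{-1/2}$.

*Proof.* See Appendix A. ∎

Note that $c_0=(2a)^{-1/2}$. The ratio defining $a_*$ is scale-invariant, so we may scale the mean link distance to $1$. Hence $a_*\ge b$ follows if every periodic admissible family satisfies
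$$b\sum_i(2r_i-1)\le A_{\rm p}. \tag{2}$$
Deleting links preserves admissibility, so it suffices to prove (2) when all $r_i>1/2$.

### C. Bounds on the Transport Capacity

The *row network* has midpoints $(kw+jw/2,\;jh)$ and link vectors $(0,(-1)^j)$, for $j,k\in\mathbb Z$.

**Theorem 1 (Lower bound).** The row network is admissible. Hence $a_*\le a$ and $c\ge c_0$.

*Proof.* We bound the distance from a receiver to the transmitter of another link. Within a row, it is at least $\sqrt{w^2+1}=D$. If the row indices differ by an odd number, it equals the distance between the midpoints, which is at least $\sqrt{w^2/4+h^2}=D$. If they differ by a nonzero even number, it is at least $2h-1\ge D$. The area per link is $wh$. ∎

**Theorem 2 (Upper bound).** For every $\Delta>0$, $\;a_*\ge\frac{\sqrt3}2Dw$. Hence $c\le(1+\frac1{3D^2})^{1/4}c_0$.

*Proof.* Let the Voronoi cell of $x_i$ have $n_i$ sides and area $A_i$. An $n$-gon containing a unit disk has area at least $n\tan(\pi/n)$. By Lemma 1 and an affine map,
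$$\frac{r_i^2}{A_i}\le\frac4{Dw}\,\frac{\cot(\pi/n_i)}{n_i}.$$
The function $n^{-1}\cot(\pi/n)=\frac1\pi-\frac{\pi}{3n^2}-\cdots$ is increasing and concave, and Euler's formula shows that the mean of the $n_i$ is at most $6$. The Cauchy–Schwarz and Jensen inequalities give
$$\Big(\sum_i r_i\Big)^2\le A_{\rm p}\sum_i\frac{r_i^2}{A_i}\le\frac{2NA_{\rm p}}{\sqrt3\,Dw}.\qquad∎$$

### D. High-reliability Regime

We first express admissibility through the midpoints. For two links $j,k$, put
$$z=p_k-p_j,\qquad u=\frac{f_k-f_j}2,\qquad v=\frac{f_j+f_k}2,\qquad \sigma=|z|^2-w^2\,\frac{r_j^2+r_k^2}2-|u|^2.$$
Since $x_k-y_j=z-v$, $\;x_j-y_k=-z-v$, and $|u|^2+|v|^2=(r_j^2+r_k^2)/2$, the pair is admissible if and only if
$$\sigma\ge\Big|2z\cdot v-\frac{D^2}2(r_k^2-r_j^2)\Big|. \tag{3}$$
In particular $\sigma\ge0$, and the midpoints are distinct. We use the truncated squared distance
$$g\triangleq w^2\,\frac{r_j^2+r_k^2}2+|u|^2+\min(\sigma,20)\le|z|^2.$$

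Now take three links whose midpoints $p_0,p_1,p_2$ form a counterclockwise triangle $T$. Indices are taken modulo $3$, and $z_j,u_j,v_j,\sigma_j,g_j$ refer to the pair $(j+1,j+2)$. Let $\gamma_j$ be the angle of $T$ at $p_j$, and let $\varphi_j$ be the angle from $f_j$ to $p_{j+1}-p_j$. Put
$$t_j=\cot\gamma_j,\qquad\omega_j=\sin2(\varphi_j+\gamma_j)-\sin2\varphi_j.$$

A *model triple* consists of three mutually adjacent links of the row network, up to an isometry. Its triangle has sides $w,D,D$ and apex angle $\gamma_*=\arccos\frac{1+D^{-2}}2$. Its links have unit length and are parallel to the axis of the triangle, with the apex link opposite to the other two. Define
$$\beta\triangleq\frac{D^2}2\Big(\frac{D^2}{h^2}-\frac{4\gamma_*}\pi\Big),\qquad \Lambda\triangleq\frac{2a}\pi\sum_j\gamma_j(2r_j-1)+\beta\sum_j(r_j-1)\,\omega_j.$$

**Lemma 3 (Three-link inequality).** There is a $D_0\ge2$ such that, for $D\ge D_0$, every admissible triple with all $r_j>1/2$ and non-collinear midpoints satisfies
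$$\sum_jt_jg_j\ge\Lambda.$$
Equality holds only for model triples.

*Proof.* See Appendix B. ∎

**Theorem 3 (Exact transport capacity).** For $\Delta\ge\Delta_0\triangleq D_0-1$,
$$T_n\sim\frac{W\sqrt{An}}{\big[\Delta(2+\Delta)(4+6\Delta+3\Delta^2)\big]^{1/4}},\qquad n\to\infty.$$
A periodic admissible family attains $a_*$ if and only if it is similar to the row network.

*Proof.* Take a periodic admissible family with all $r_i>1/2$ and a periodic Delaunay triangulation of its midpoints. Each triangle satisfies $4|T|=\sum_jt_j|z_j|^2$.

The two angles opposite a Delaunay edge sum to at most $\pi$, so their cotangents have a nonnegative sum. Also, $g$ depends only on the edge. Summing over one period therefore gives
$$4A_{\rm p}\ge\sum_T\sum_jt_jg_j\ge\sum_T\Lambda.$$
Around each midpoint, the angles $\gamma_j$ sum to $2\pi$ and the terms $\omega_j$ telescope to zero. Hence $\sum_T\Lambda=4a\sum_i(2r_i-1)$. This is (2) with $b=a$, and Theorem 1 gives $a_*=a$.

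Now suppose that a family with mean link distance $1$ attains $a_*$. After deleting the links with $r_i\le1/2$, equality must hold in every triangle, so all remaining links have length $1$. Since the mean was $1$, no link was deleted.

Adjacent model triangles share links, so all links are parallel to one axis and all bases are perpendicular to it. Each triangle then determines its three neighbors. The link direction is preserved along bases and reversed along the other sides, which gives the row network. ∎

**Remarks.**

- The theorem assumes nothing about the link distances. That equal distances are optimal is part of its conclusion.
- The optimal midpoints form a lattice of isosceles, not equilateral, triangles. Neighboring rows face each other transmitter to transmitter and receiver to receiver.

### E. Small Guard Zones

The gap between Theorems 1 and 2 is largest as $\Delta\to0$. In this limit the exclusion ellipse becomes a needle, whose width at distance $t$ from the transmitter is asymptotically $w\,k(t,r)$. Here $k(t,r)\triangleq2\sqrt{t(r-t)}$ for $0\le t\le r$, and $k\triangleq0$ otherwise.

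**Lemma 4 (Weights along a ray).** For each $L\ge1/2$ there is a positive measure $\mu_L$ on $[1/4,L-1/4]$, depending measurably on $L$, with mass $L$ and barycenter $L/2$, such that
$$\int k(t,r)\,\mu_L(dt)\ge2r-1,\qquad 1/2\le r\le L.$$

*Proof.* See Appendix C. ∎

We also need the planar Steiner formula [13, Thm. 2.1], [14]. For a nonempty compact set $X$, call $(x,e)\in X\times S^1$ a *normal* if
$$\delta(x,e)\triangleq\sup\{t:\operatorname{dist}(x+te,X)=t\}>0.$$
A point $x+te$ with $0<t<\delta$ determines $(x,e,t)$. There are signed measures $\Theta_0,\Theta_1$ on the normals, finite on each set $\{\delta\ge\delta_0\}$ with $\delta_0>0$, such that every bounded, compactly supported Borel function $\psi$ satisfies
$$\int_{\mathbb R^2\setminus X}\psi=\int\!\!\int_0^\delta\psi(x+te)\,dt\,d\Theta_1+\int\!\!\int_0^\delta t\,\psi(x+te)\,dt\,d\Theta_0. \tag{4}$$

**Theorem 4 (Transport capacity for small guard zones).** As $\Delta\to0$, $\;a_*\sim w$. Hence $c(\Delta)\sim c_0(\Delta)\sim(8\Delta)^{-1/4}$.

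*Proof.* Fix $R>1$ and a closed square of side $\ell$. We first show that admissible families with transmitters in the square and $1/2<r_i\le R$ satisfy, uniformly as $w\to0$,
$$w\sum_i(2r_i-1)\le(\ell+2R)^2+o(1). \tag{5}$$

Take any sequence of nonempty such families with $w\to0$, and give mass $w$ to each triple $(x_i,e_i,r_i)$. By Lemma 1 the total masses are bounded. Along a subsequence, these measures converge weakly to a measure $\nu$, and the transmitter sets converge in the Hausdorff metric to a compact set $X$.

Let $(x,e,r)$ lie in the support of $\nu$. Then $x\in X$, and by (1) the open disk of radius $r$ around $x+re$ misses $X$. Hence $L(x,e)\triangleq\min(\delta(x,e),R)\ge r$. Since the ellipses do not overlap,
$$\int\!\!\int_0^rk(t,r)\,\psi(x+te)\,dt\,d\nu\le\int_{\mathbb R^2}\psi \tag{6}$$
for all continuous $\psi\ge0$ with compact support. This is an inequality between measures, so it holds for all Borel $\psi\ge0$.

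For $0<\eta<1/4$, let $\phi_L$ be the convolution of $\mu_L$ with the uniform density on $[-\eta,\eta]$. It is bounded, is supported in $(0,L)$, and has the same mass and first moment as Lebesgue measure on $(0,L)$. Define
$$\psi(x+te)=\phi_{L(x,e)}(t)\qquad\text{if }L(x,e)\ge1/2\text{ and }0<t<L(x,e),$$
and $\psi=0$ elsewhere.

By (4), $\int\psi$ equals the area of the union of these segments, which is at most $(\ell+2R)^2$. By Lemma 4 and the uniform continuity of $k$ on bounded sets, the left side of (6) is at least $\int(2r-1)\,d\nu-o(1)$ as $\eta\to0$. This proves (5).

Now take a periodic family with all $r_i>1/2$. Lemma 1 gives $\frac\pi4w\sum r_i^2\le A_{\rm p}$, so the links with $r_i>R$ contribute at most $8A_{\rm p}/(\pi R)$ to $w\sum(2r_i-1)$. For the other links, we average (5) over all translates of the square. Together,
$$\frac w{A_{\rm p}}\sum_i(2r_i-1)\le\frac8{\pi R}+\frac{(\ell+2R)^2+o(1)}{\ell^2}.$$
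Letting $w\to0$, then $\ell\to\infty$, and then $R\to\infty$ gives $\liminf a_*/w\ge1$ by (2). Finally, $a_*\le wh$ and $h\to1$. ∎

## III. Bipolar Networks with Rayleigh Fading

### A. Network Model

As in [1], links have unit length and unit power, the path loss exponent is $\alpha>2$, and the fading is independent Rayleigh. We allow any stationary process of links and any jointly stationary MAC scheme that does not observe the fading.

A link is *reliable* if its outage probability is less than $\epsilon$, conditionally on the link process and on the link being active. Let $S^*(\theta,\epsilon)$ be the supremum, over all these models, of the density of active reliable links.

### B. Bounds on the SOC

**Theorem 5 (SOC over all point processes and MAC schemes).** Let $\alpha\epsilon<1$ and
$$D_-=\Big(\frac{\theta(1-\alpha\epsilon)}{\alpha\epsilon}\Big)^{1/\alpha},\qquad D_+=\Big(\frac{25\alpha\theta}{(\alpha-2)\epsilon}\Big)^{1/\alpha}.$$
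If $D_-\ge D_0$, then
$$\frac1{a(D_+)}\le S^*(\theta,\epsilon)\le\frac{\alpha}{\alpha-1}\,\frac1{a(D_-)}.$$
In particular, for fixed $\theta$ and $D>D_0$,
$$\lim_{\alpha\to\infty}S^*(\theta,\theta D^{-\alpha})=\frac2{\sqrt{(D^2-1)(3D^2+1)}}.$$

*Proof.* Given the active set, link $i$ has outage probability $1-\prod_{k\ne i}(1+\theta|x_k-y_i|^{-\alpha})^{-1}$. By Markov's inequality, this is at most $\alpha\epsilon$ for a fraction at least $1-1/\alpha$ of the active reliable links. These links are admissible with parameter $D_-$.

Those with transmitters in a square of side $\ell$ remain admissible when repeated with period $\ell+D_-+1$. By Theorem 3, their number is at most $(\ell+D_-+1)^2/a(D_-)$. Letting $\ell\to\infty$ gives the upper bound.

For the lower bound, use a randomly shifted row network with parameter $D_+\ge2$ and all links active. Its transmitters are at least $D_+-1\ge D_+/2$ apart. A receiver thus has no interferer closer than $D_+$, and at most $(4t+1)^2\le25t^2$ interferers within $tD_+$ for $t\ge1$. Its outage probability is less than
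$$\theta\sum_{k\ne i}|x_k-y_i|^{-\alpha}\le\theta D_+^{-\alpha}\int_1^\infty25\alpha t^{1-\alpha}\,dt=\epsilon.$$
The limit follows because $D_\pm\to D$. ∎

## IV. Conclusions

We have determined the constant in the Gupta–Kumar law for optimally placed nodes in the protocol model, exactly for all sufficiently large guard zones and asymptotically for small ones. In both regimes it is achieved by rows of equal links with alternating directions. For every guard zone, no design improves on these rows by $7.5\%$ or more.

Two problems remain open: whether the rows are exactly optimal for every $\Delta$, and what the corresponding constant is under additive interference with a finite path loss exponent.

## Appendix A: Proof of Lemma 2

Theorem 2 shows that $a_*>0$. Take any periodic admissible family and scale it so that the disk contains at most $n/2$, and at least $(1-o(1))n/2$, of its links. This gives $\liminf T_n/(W\sqrt{An})\ge(2a_*)^{-1/2}$.

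Conversely, take an admissible family of at most $n/2$ links in the disk, and let $\rho=n^{-1/4}$. By Lemma 1, $\sum r_i^2$ is bounded by a constant that depends only on $A$ and $D$. Hence the links longer than $\rho$ have total length $O(1/\rho)=o(\sqrt n)$.

Cover the disk by grid squares of a fixed side $\ell$ and total area at most $A+\eta$. The remaining links with transmitters in a given square, say $N'$ of them, stay admissible when repeated with period $\ell+(D+1)\rho$. Their total length is therefore at most $(\ell+(D+1)\rho)\sqrt{N'/a_*}$. Summing over the squares with the Cauchy–Schwarz inequality gives
$$\sum_ir_i\le(1+o(1))\sqrt{(A+\eta)n/(2a_*)}.$$
Let $\eta\to0$. ∎

## Appendix B: Proof of Lemma 3

Put $\xi=1/D$ and $F=\sum_jt_jg_j-\Lambda$. We show that, for small $\xi$, only model triples have $F\le0$. All implied constants are absolute. The function
$$\beta=\frac2{\xi^2}\Big(\frac1{3+\xi^2}-\frac1\pi\arccos\frac{1+\xi^2}2\Big)$$
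is analytic at $\xi=0$, where it equals $\frac2{\sqrt3\pi}-\frac29$. So we may assume $|\beta|\le1$.

*Step 1: Localization.* Define
$$Q=\sum_jr_j^2\tan\frac{\gamma_j}2,\qquad P=\frac1\pi\sum_j\gamma_jr_j,\qquad\Psi=Q-\sqrt3(2P-1).$$
Completing squares gives
$$\Psi=\sum_j\tan\frac{\gamma_j}2\Big(r_j-\frac{\sqrt3}\pi\gamma_j\cot\frac{\gamma_j}2\Big)^2+\sqrt3-\frac3{\pi^2}\sum_j\gamma_j^2\cot\frac{\gamma_j}2.$$
In the series $\gamma^2\cot(\gamma/2)=2\gamma-\gamma^3/6-\cdots$, all later coefficients are negative. Apply Jensen's inequality to those later terms, and use
$$\sum_j\gamma_j^3-\frac{\pi^3}9=\sum_j\Big(\gamma_j-\frac\pi3\Big)^2\Big(\gamma_j+\frac{2\pi}3\Big).$$
This yields
$$\Psi\ge\sum_j\tan\frac{\gamma_j}2\Big(r_j-\frac{\sqrt3}\pi\gamma_j\cot\frac{\gamma_j}2\Big)^2+\frac1{3\pi}\sum_j\Big(\gamma_j-\frac\pi3\Big)^2. \tag{7}$$
Thus $\Psi\ge0$ for arbitrary $r_j$. Applying this with $r_j/2$ gives $P\le1+Q/(4\sqrt3)$, and hence $P,Q=O(1+\Psi)$.

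Next, put $q_j=(t_{j+1}+t_{j+2})/2$. Then
$$q_j=\frac{\sin\gamma_j}{\cos(\gamma_{j+1}-\gamma_{j+2})+\cos\gamma_j}\ge\tan\frac{\gamma_j}2.$$
Also $\sum_jt_j|u_j|^2\ge0$, since this sum is a positive multiple of the Dirichlet energy of the affine interpolant of the $f_j$ on $T$. Therefore
$$\sum_jt_jg_j\ge w^2\sum_jq_jr_j^2+\sum_jt_j\min(\sigma_j,20).$$
If $t_j<0$, then $|t_j|\le q_j\le4q_jr_j^2$. So for $w^2\ge80$ the right side is at least $(w^2-80)Q$.

On the other hand, $2a\le\sqrt3w^2+2/\sqrt3$, $\;|\omega_j|\le2\gamma_j$, and $|r_j-1|\le r_j$. These give $\Lambda\le\sqrt3w^2(2P-1)+9P$. Hence
$$F\ge w^2\Psi-9P-80Q.$$

Suppose $F\le0$. Then $\Psi=O(\xi^2)$, and (7) gives $\gamma_j=\pi/3+O(\xi)$ and $r_j=1+O(\xi)$. For small $\xi$ we then have $t_j>1/2$ and $P<1.1$, so
$$F>-10+\tfrac12\sum_j\min(\sigma_j,20).$$
Thus every $\sigma_j<20$. Consequently $g_j=|z_j|^2$ and $F=4|T|-\Lambda$.

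*Step 2: Rescaling.* Write $r_j=1+\xi s_j$, and let $\bar s=\frac13\sum s_j$ and $V=\sum(s_j-\bar s)^2$. By Step 1, the parameters $(s,e,\sigma)$ lie in a fixed compact set. They determine the triangle $\xi T$ through
$$|\xi z_j|^2=(1-\xi^2)\frac{r_{j+1}^2+r_{j+2}^2}2+\xi^2(|u_j|^2+\sigma_j).$$
Identify the plane with $\mathbb C$ and rotate so that $z_0$ points along $-\mathrm i$. The vectors $\xi z_j$ are then analytic in $(\xi,s,e,\sigma)$ near $\xi=0$. At $\xi=0$ they equal $n_j\triangleq-\mathrm i\zeta^j$, where $\zeta=\exp(2\pi\mathrm i/3)$.

Heron's formula and the law of cosines give
$$4|T|=w^2\Big(\sum_{j<k}r_j^2r_k^2\Big)^{1/2}+\frac1{\sqrt3}\sum_j(|u_j|^2+\sigma_j)+O(\xi),$$
$$\Big(\sum_{j<k}r_j^2r_k^2\Big)^{1/2}=\sqrt3(1+\xi\bar s)^2+O(\xi^3),\qquad\gamma_j=\frac\pi3-\frac{\sqrt3}2\xi(s_j-\bar s)+O(\xi^2).$$
Since $2a=\sqrt3w^2+2/\sqrt3+O(\xi^2)$, we obtain
$$\Lambda=\sqrt3w^2(1+2\xi\bar s)+\frac2{\sqrt3}-\frac3\pi V+O(\xi).$$
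The function $\xi^2F$ is analytic, and these expansions show that it vanishes to second order at $\xi=0$. Hence $F$ itself extends analytically to $\xi=0$, with value
$$F_0=\sqrt3\,\bar s^2+\frac3\pi V+\frac1{\sqrt3}\Big(\sum_j|u_j|^2-2+\sum_j\sigma_j\Big). \tag{8}$$

Condition (3) reads $|\chi_j|\le\xi\sigma_j$, where
$$\chi_j\triangleq2\xi z_j\cdot v_j-\frac{r_{j+2}^2-r_{j+1}^2}{2\xi}.$$
This function is also analytic, and at $\xi=0$ it equals $n_j\cdot(e_{j+1}+e_{j+2})-(s_{j+2}-s_{j+1})$.

*Step 3: The limiting inequality.* Let $\xi=0$ and $\chi=0$. Expand $e_j=E_0+E_1\zeta^j+E_2\zeta^{2j}$. Then
$$s_{j+2}-s_{j+1}=\operatorname{Im}E_1-\operatorname{Im}\big((2E_0+\bar E_2)\zeta^{-j}\big).$$
Summing over $j$ shows that $E_1$ is real. Summing the squares, and computing $\sum|u_j|^2$ directly, gives
$$V=\tfrac12|2E_0+\bar E_2|^2,\qquad\sum_j|u_j|^2=\tfrac94(1-|E_0|^2).$$
The conditions $|e_j|=1$ become
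$$|E_0|^2+E_1^2+|E_2|^2=1,\qquad E_1(\bar E_0+E_2)=-E_0\bar E_2. \tag{9}$$
Put $m=|E_0+\bar E_2|$, so that $m|E_1|=|E_0||E_2|$. Expanding both sides and using (9), we find
$$3|2E_0+\bar E_2|^2+1-9|E_0|^2=2\big[m^2-(|E_0|-|E_2|)^2\big]+(2m-|E_1|)^2.$$
The right side is nonnegative by the triangle inequality. Equivalently, $\sum|u_j|^2\ge2-\frac32V$. Substituting in (8),
$$F_0\ge\sqrt3\,\bar s^2+\Big(\frac3\pi-\frac{\sqrt3}2\Big)V+\frac1{\sqrt3}\sum_j\sigma_j. \tag{10}$$
The coefficient of $V$ is positive because $\pi<2\sqrt3$.

If $F_0\le0$, then $s=0$, $\sigma=0$, and $\sum|u_j|^2=2$. Hence $\bar E_2=-2E_0$ and $|E_0|=1/3$. By (9), $E_1=\pm2/3$ and $E_0^3=\mp1/27$, so there are at most six solutions. These are the limits of the six model triples, obtained by choosing the apex and the sign of the directions.

*Step 4: Finite $D$.* Suppose that non-model admissible triples with $F\le0$ exist for a sequence $\xi\to0$. By compactness and Step 3, a subsequence converges to one of the six limiting model triples. Relabeling if necessary, we take its apex to be $0$.

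At that limit, $e_0=\pm1$ and $e_1=e_2=\mp1$. Rotating each $e_j$ by a small angle $\vartheta_j$ changes $\chi$, to first order, by
$$\pm\Big(\vartheta_1+\vartheta_2,\ \frac{\vartheta_0-\vartheta_2}2,\ \frac{\vartheta_0-\vartheta_1}2\Big).$$
This linear map is invertible. By the implicit function theorem, $(s,\sigma,\chi)$ are coordinates on a neighborhood that does not shrink as $\xi\to0$. For each $\xi$, the model triple is the origin of these coordinates, and there $F=2wh-2a=0$.

At $\xi=0$ the function $\chi$ does not involve $\sigma$, so (8) gives $\partial F/\partial\sigma_j=1/\sqrt3$ in these coordinates. The derivatives in $\chi$ are bounded. Using $|\chi_j|\le\xi\sigma_j$, we get, near the origin and for small $\xi$,
$$F(\xi;s,\sigma,\chi)\ge G_\xi(s)+\frac12\sum_j\sigma_j,\qquad G_\xi(s)\triangleq F(\xi;s,0,0). \tag{11}$$
By (10), $G_0$ has a positive definite Hessian at $0$. Hence $G_\xi$ is strictly convex on a fixed neighborhood of $0$ for all small $\xi$.

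It remains to show that $\nabla G_\xi(0)=0$ for $\xi>0$. With $\sigma=0$,
$$|z_j|^2=w^2\,\frac{r_{j+1}^2+r_{j+2}^2}2+|u_j|^2=D^2\,\frac{r_{j+1}^2+r_{j+2}^2}2-|v_j|^2.$$
At the model triple $u_0=v_1=v_2=0$. So, however the directions vary,
$$d|z_0|^2=w^2(dr_1+dr_2),\qquad d|z_1|^2=D^2(dr_0+dr_2),\qquad d|z_2|^2=D^2(dr_0+dr_1).$$
Moreover, $d(4|T|)=\sum_jt_j\,d|z_j|^2$. Since all $r_j=1$ and $\sum d\gamma_j=0$,
$$d\Lambda=\sum_j\Big(\frac{4a}\pi\gamma_j+\beta\omega_j\Big)dr_j.$$
Thus $dF=\sum_jb_j\,dr_j$ for some coefficients $b_j$. At the model triple,
$$t_1=t_2=\frac w{2h},\qquad\omega_0=2\sin\gamma_*=\frac{2a}{D^2},\qquad\omega_1=\omega_2=-\sin\gamma_*.$$
It follows that $b_1=b_2$ and $b_0+b_1+b_2=8|T|-4a=0$. Finally,
$$b_0=a\Big(\frac{D^2}{h^2}-\frac{4\gamma_*}\pi-\frac{2\beta}{D^2}\Big)=0$$
by the definition of $\beta$. Hence all $b_j$ vanish.

Therefore $G_\xi(s)>0$ for small $s\ne0$. By (11), $F\le0$ forces $s=0$ and $\sigma=0$, and then $\chi=0$. The triple is a model triple, which is a contradiction. ∎

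## Appendix C: Proof of Lemma 4

Write $K(r)=\int k(t,r)\,\mu_L(dt)$.

For $L\le1$, put mass $L$ at $L/2$. Then $K$ is concave on $[1/2,L]$, with $K(1/2)\ge0$ and $K(L)=L^2\ge2L-1$. This proves the claim.

For $L>1$, we start from the measure
$$\varrho(dt)=\frac2\pi\frac{dt}{\sqrt{t(t-1/2)}},\qquad t>1/2,$$
which satisfies $\int k(t,r)\,\varrho(dt)=2r-1$ for $r\ge1/2$. For $\tau\ge1/2$, define
$$M(\tau)=\varrho((1/2,\tau))=\frac4\pi\operatorname{arsinh}\sqrt{2\tau-1},$$
$$Z(\tau)=\tau^2-2\int_{1/2}^\tau(\tau-t)\,\varrho(dt)=\tau^2-\Big(2\tau-\frac12\Big)M(\tau)+\frac2\pi\sqrt{2\tau(2\tau-1)}.$$
We use the following values, rounded to four decimals.

| $\tau$ | $0.5$ | $0.86$ | $1$ | $1.5$ |
|---|---|---|---|---|
| $M$ | $0$ | $0.9805$ | $1.1222$ | $1.4594$ |
| $Z$ | $0.25$ | $0.2518$ | $0.2170$ | $0.1609$ |

The derivative $Z'=2(\tau-M)$ is convex. It is positive at $0.5$ and $1.5$, and negative at $0.86$ and $1$. So $Z$ first increases, then decreases to a minimum in $(1,1.5)$, and then increases. Consequently,
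$$Z\ge\tfrac14\ \text{ on }[0.5,0.86],\qquad Z>0.2169\ \text{ on }[0.86,1],$$
$$Z\ge Z(1.5)-\tfrac12Z'(1.5)>0.12\ \text{ on }[1,\infty).$$
The concave function $M$ lies below its tangent at $1$, whose slope is $2\sqrt2/\pi\in(0.9,1)$. Hence $M-\tau<0.18$ for all $\tau$, and $M-\tau<0.123$ for $\tau\ge1$. In particular, $\sqrt Z>\max(M-\tau,1/4)$.

It follows that $L=\tau+\sqrt{Z(\tau)}$ increases continuously and strictly from $1$ to $\infty$, and that $L>M$. Let $\mu_L$ be the restriction of $\varrho$ to $(1/2,\tau)$ plus an atom of mass $L-M$ at $\tau$. It has mass $L$ and the required support. Its barycenter is $L/2$, because
$$\int(\tau-t)\,\mu_L(dt)=\frac{\tau^2-Z}2=\tau L-\frac{L^2}2.$$
We have $K(r)=2r-1$ on $[1/2,\tau]$, and $K$ is concave on $[\tau,L]$. It thus suffices to show that $K(L)\ge2L-1$.

*Case 1: $\tau\le1$.* We show that $k(t,L)\ge2-1/L$ on $[1/2,\tau]$, which suffices since the mass is $L$. For $1/2\le t\le L-1/2$,
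$$k(t,L)\ge\sqrt{2L-1}\ge2-1/L.$$
This settles the case $Z\ge1/4$. Otherwise $\tau>0.86$ and $L<\tau+1/2$, and by concavity only $t=\tau$ remains to be checked. Here $\sqrt Z>0.465>4\tau/(2\tau+1)^2$, so
$$k(\tau,L)^2=4\tau\sqrt Z>\Big(\frac{4\tau}{2\tau+1}\Big)^2>\Big(2-\frac1L\Big)^2.$$

*Case 2: $\tau\ge1$.* Removing the part of $\varrho$ on $(\tau,L)$ lowers $K(L)$ from $2L-1$ by
$$\frac4\pi\int_\tau^L\sqrt{\frac{L-t}{t-1/2}}\,dt\le\frac8{3\pi}\frac{Z^{3/4}}{\sqrt{\tau-1/2}}.$$
The atom adds $2(L-M)\sqrt\tau\,Z^{1/4}$. It makes up for the loss because $\sqrt Z>0.34$, and so
$$L-M>\sqrt Z-0.123>0.61\sqrt Z>\frac4{3\pi}\frac{\sqrt Z}{\sqrt{\tau(\tau-1/2)}}.\qquad∎$$

## References

[1] S. S. Kalamkar and M. Haenggi, "The spatial outage capacity of wireless networks," arXiv:1708.05870, 2017.

[2] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, vol. 46, pp. 388–404, 2000.

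[3] A. Agarwal and P. R. Kumar, "Improved capacity bounds for wireless networks," *Wireless Commun. Mobile Comput.*, vol. 4, pp. 251–261, 2004.

[4] F. Xue and P. R. Kumar, "Scaling laws for ad hoc wireless networks: An information theoretic approach," *Found. Trends Netw.*, vol. 1, no. 2, 2006.

[5] S. Weber, J. G. Andrews, and N. Jindal, "An overview of the transmission capacity of wireless networks," arXiv:0809.0016.

[6] J. G. Andrews, S. Weber, M. Kountouris, and M. Haenggi, "Random access transport capacity," arXiv:0909.5119.

[7] R. K. Ganti and M. Haenggi, "The transport capacity of a wireless network is a subadditive Euclidean functional," arXiv:0807.2859.

[8] S. Malik and P. Jacquet, "An overview of local capacity in wireless networks," arXiv:1202.4385.

[9] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*. Springer, 1953.

[10] U. Pinkall and K. Polthier, "Computing discrete minimal surfaces and their conjugates," *Experiment. Math.*, vol. 2, pp. 15–36, 1993.

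[11] T. C. Hales, "The honeycomb conjecture," *Discrete Comput. Geom.*, vol. 25, pp. 1–22, 2001.

[12] C. B. Muratov and T. M. Simon, "Wigner crystallization in the plane," arXiv:2612.00414, 2026.

[13] D. Hug, G. Last, and W. Weil, "A local Steiner-type formula for general closed sets and applications," *Math. Z.*, vol. 246, pp. 237–272, 2004.

[14] D. Hug and M. Santilli, "Curvature measures and soap bubbles beyond convexity," *Adv. Math.*, vol. 411, 2022.
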